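# Flat-space Limit of Extremal Surfaces in Four and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of a BMS-invariant field theory is conjectured to be given by the area of a swing surface, an extremal surface hanging from null infinity by light rays. In three dimensions this surface is known to be the flat-space limit of a curve in anti-de Sitter (AdS) space, defined by the zeros of a Killing vector. We show that this vector has no analogue in dimension $D\ge4$, and we replace it by a cut of the conformal boundary that solves a fourth-order elliptic equation. We prove that every regular flat swing surface in $D\geq 4$ is a limit of asymptotically AdS swing surfaces, with error $O(\ell^{-2})$ in the AdS radius $\ell$. No symmetry of the region or of the spacetime is needed, and matter is allowed. We construct these surfaces for small regions of any shape in general spacetimes, and for every smooth region in pure AdS$_4$. In pure AdS$_D$ we also express the area exactly as a boundary integral.

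## 1 Introduction

The flat/BMSFT correspondence proposes that asymptotically flat gravity is dual to a field theory on null infinity with Bondi-Metzner-Sachs (BMS) symmetry [1, 2]. For three-dimensional gravity, the entanglement entropy of a boundary interval was found in Ref. [3] and reproduced in the bulk in Ref. [4]. The bulk object is a spacelike geodesic segment, the *bench*, joined to the interval by two null *ropes*. Ref. [5] proposed such *swing surfaces* for general regions, states and dimensions.

One would like to obtain this prescription from AdS by taking $\ell\to\infty$, but the Ryu-Takayanagi curve [6] has no such limit. Fareghbal, Hakami Shalamzari and Karimi [7] found a curve in AdS$_3$ that does. Starting from the bulk modular flow $\xi$, they solved

$$\xi\cdot\lambda=0,\qquad \xi\cdot\xi+\lambda\cdot\lambda=4\pi^2\ell^2 \tag{1.1}$$

for a second Killing vector $\lambda$, and showed that its zeros converge to the geodesic carrying the flat bench. This curve was later related to timelike entanglement [8]. Caminiti and Pasterski [9] interpreted the length of the AdS$_3$ swing surface through mutual information and inner horizons. Simón and Yu [10] computed it for general ropes in AdS$_3$ and rotating BTZ and took its flat-space limit.

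These constructions all take place in locally AdS$_3$ spacetimes. Ref. [7] left higher dimensions open, pointing out that a general region has no Killing modular flow. The obstacle is in fact stronger: Appendix A shows that (1.1) has no solution for $D\ge4$, even for a ball in pure AdS.

The main idea of this paper is to describe a bench by the place where its normal light rays reach the boundary. These rays define a second cut $u=f(x)$, tangent to the given cut along the entangling surface. Extremality becomes a single elliptic equation for $f$, whose coefficients are smooth in $1/\ell^2$. This gives three results.

1. Every regular bench in $D\ge4$ is the flat-space limit of asymptotically AdS benches. The boundary data can be kept fixed unless a certain operator has a zero mode. That case is exceptional, and an $O(\ell^{-2})$ change of the data handles it.
2. Small regions of any shape have such benches in general spacetimes, including black holes.
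3. In pure AdS$_4$, every smooth region on every smooth cut has a bench at large $\ell$, possibly with degenerate points. Its area is a convergent series in $1/\ell^2$.

Several geometric ingredients are older. Blaschke related extremal surfaces in four-dimensional Minkowski space to a linear fourth-order equation [11], and Palmer proved the associated area inequality [12]. The $\ell=\infty$ end of the third result is their theory. Alías and Palmer studied the second variation among marginally trapped surfaces in four dimensions [13], and spacelike Willmore surfaces with their conformal Gauss maps [14]. Anciaux and Godoy described marginally trapped submanifolds of space forms through roots of a polynomial [15]. What we add is the solution of the boundary problem set by the ropes, for general metrics and dimensions, and the control of its flat-space limit.

Section 2 collects the definitions and tools. Section 3 derives the results and ends with a recipe. Section 4 discusses their scope.

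## 2 Preliminaries

### 2.1 Flat-space limit in the BMS gauge

Put $m=D-2\ge2$ and $\varepsilon=1/\ell^2$. We consider a family of metrics $g_\varepsilon$, $0\le\varepsilon<\varepsilon_1$, on the interior of a manifold with boundary $\mathcal I$. Let $\rho$ be a defining function of $\mathcal I$, equal to $1/r$ near it. We assume that $\hat g_\varepsilon=\rho^2g_\varepsilon$ is Lorentzian and smooth up to $\mathcal I$, jointly in $\varepsilon$, with

$$\hat g_\varepsilon\big|_{\mathcal I}=-\varepsilon\,du^2+2\,du\,d\rho+\gamma_{ij}\,dx^idx^j . \tag{2.1}$$

The Riemannian metric $\gamma$ may depend on $u$, $x$ and $\varepsilon$. The boundary is timelike for $\varepsilon>0$ and is future null infinity for $\varepsilon=0$. We use no field equations. An example is

$$ds^2=-\Big(c+\varepsilon r^2-\frac{2M(u)}{r^{m-1}}\Big)du^2-2\,du\,dr+r^2\gamma_{ij}dx^idx^j, \tag{2.2}$$

where $\gamma$ is the plane ($c=0$) or the unit sphere ($c=1$). This includes Poincaré and global AdS, Schwarzschild-AdS and Vaidya-AdS.

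We label an outgoing light ray by its endpoint $(x,u)$ and a covector $p$ with $\varepsilon|p|^2<1$. Its momentum at $\mathcal I$ is the null covector

$$k=-du+p_i\,dx^i+\frac{|p|^2}{1+\sqrt{1-\varepsilon|p|^2}}\,d\rho . \tag{2.3}$$

The corresponding geodesic of $\hat g_\varepsilon$ is transverse to $\mathcal I$, also at $\varepsilon=0$. Following it backwards gives a null geodesic $Y_\varepsilon(x,u,p;s)$ of $g_\varepsilon$. Here $s$ is an affine parameter with $k=\partial_sY$ and a smoothly chosen origin. By smooth dependence in ordinary differential equations, $Y$ is smooth in all its arguments, including $\varepsilon$.

For a variation through null geodesics, $k\cdot\delta Y$ is constant along the ray. Evaluating it at $\mathcal I$ gives

$$k\cdot\delta Y=-\delta u+p_i\,\delta x^i . \tag{2.4}$$

### 2.2 Ropes and benches

Let $A$ be a compact connected region in the space of $x$, with smooth nonempty boundary. We place it on a smooth cut $u=F(x)$. Its **ropes** are the rays labelled by $(x,F,dF)$ with $x\in\partial A$.

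This covers every smooth choice of one rope per point. Indeed, by (2.4) the ropes sweep out a null surface exactly when the part of $p$ tangent to $\partial A$ equals that of $dF$. The normal part of $p$ is free, and we record it as the normal slope of $F$. In three dimensions this slope corresponds to the ratio of cutoffs.

A **bench** is a compact spacelike immersed $m$-surface $\Sigma$ whose boundary is a section of the ropes, and whose area is stationary among such surfaces. Ref. [5] identifies the entropy with the least of these areas divided by $4G$. For a deformation $V$,

$$\delta\,\mathrm{Area}=-\int_\Sigma H\cdot V+\oint_{\partial\Sigma}\nu\cdot V, \tag{2.5}$$

where $H$ is the mean curvature vector and $\nu$ is the conormal. Stationarity therefore means that $H=0$ and that $k$ is normal to $\Sigma$ along $\partial\Sigma$. Appendix A checks that this definition gives the curve of Ref. [7] in AdS$_3$.

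We call a bench **regular** if it has two properties. First, $k$ extends to a null normal of $\Sigma$ whose rays reach $\mathcal I$ on a graph $u=f(x)$, with one ray for each $x\in A$. Applying (2.4) to tangent vectors of $\Sigma$ gives $p=df$. So the first property says that $\Sigma$ has a parametrization

$$X(x)=Y_\varepsilon\big(x,f,df;s(x)\big),\qquad f=F,\quad df=dF\quad\text{on }\partial A. \tag{2.6}$$

The rays may cross caustics on the way. They provide the homology between the swing surface and $A$.

Second, with $K_{ij}=\nabla_ik_j$ on $\Sigma$ and $R$ the Ricci tensor, we require

$$\mu\equiv K_{ij}K^{ij}+R(k,k)>0 . \tag{2.7}$$

Under the null energy condition this fails only where $K_{ij}$ and $R(k,k)$ both vanish.

### 2.3 Deformations of extremal surfaces

Let $\bar k$ be the other null normal, with $k\cdot\bar k=-1$, and define $\bar\mu$ from $\bar k$ as in (2.7). The expansions are $\theta=-k\cdot H$ and $\bar\theta=-\bar k\cdot H$. On an extremal surface, a deformation with normal part $\varphi\bar k+\psi k$ changes them by [16, 17]

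$$\delta\theta=\mathcal D\varphi-\mu\psi,\qquad \delta\bar\theta=\mathcal D^\dagger\psi-\bar\mu\varphi . \tag{2.8}$$

Here $\mathcal D=\Delta_\Sigma+2a^i\nabla_i+b$ has smooth coefficients, and $\mathcal D^\dagger$ is its formal adjoint. These are the components of the self-adjoint Jacobi operator. The $\mu$ and $\bar\mu$ terms are the Raychaudhuri equations.

Fix $0<\alpha<1$. Let $\mathcal C$ be the space of $\varphi\in C^{4,\alpha}(A)$ with $\varphi=d\varphi=0$ on $\partial A$. We use two standard facts.

**(F) Fredholm alternative** [18]. Let $L$ be formally self-adjoint with smooth coefficients, and let its principal part be a positive function times the square of a Laplacian. Then $L:\mathcal C\to C^{0,\alpha}$ has a finite-dimensional kernel of smooth functions. Its range is the $L^2$-orthogonal complement of the kernel, and its spectrum is discrete and bounded below. The same holds in higher Hölder spaces.

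**(U) Unique continuation** [19]. Let a smooth vector-valued $v$ solve a linear system $\Delta v+(\text{lower order})\,v=0$ with smooth coefficients on a connected region. If $v$ vanishes on an open set, then $v=0$. The same holds if $v=dv=0$ on an open piece of the boundary, since $v$ then extends smoothly by zero.

## 3 Higher-dimensional swing surfaces using the flat-space limit

### 3.1 New cut in place of the new vector

Take any function $f$ and consider the rays $(x,f,df)$. The vectors connecting neighbouring rays are

$$Z_i=\partial_iY+f_i\,\partial_uY+f_{ij}\,\frac{\partial Y}{\partial p_j}. \tag{3.1}$$

They are orthogonal to $k$ by (2.4). Put $h_{ij}=Z_i\cdot Z_j$ and $J=\sqrt{\det h}$. Letting $s$ depend on $x$ only adds multiples of $k$ to $Z_i$. So the surface (2.6) has area element $J\,d^mx$, which contains no derivatives of $s$.

The density $J$ depends on $\varepsilon$, on $s$, and on the 2-jet $j^2f=(x,f,f_i,f_{ij})$. Where $J\neq0$,

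$$\theta=\partial_s\log J,\qquad \partial_s\theta=-\mu . \tag{3.2}$$

Near data with $\theta=0$ and $\mu>0$, the equation $\theta=0$ has a unique smooth solution $s=s_*(\varepsilon,j^2f)$. Let $X_f$ be the surface (2.6) with $s=s_*$. Its area is

$$W_\varepsilon[f]=\int_A\Phi_\varepsilon(j^2f)\,d^mx,\qquad \Phi_\varepsilon=J\big|_{s=s_*}. \tag{3.3}$$

On $X_f$ we have $H=\bar\theta k$. Under $f\to f+\varphi$, Eq. (2.4) gives $k\cdot V=-\varphi$. For $\varphi$ supported in the interior, (2.5) then gives $\delta W=\int J\bar\theta\,\varphi\,d^mx$. Thus the Euler-Lagrange expression of $W_\varepsilon$ is $E_\varepsilon(f)=J\bar\theta$, and regular benches are exactly the solutions of

$$E_\varepsilon(f)=0,\qquad f-F\in\mathcal C . \tag{3.4}$$

The map $(\varepsilon,f)\mapsto E_\varepsilon(f)\in C^{0,\alpha}$ is smooth, because it is a smooth function of $\varepsilon$ and of the derivatives of $f$ up to fourth order.

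Now linearize at a solution. Since $k\cdot V=-\varphi$, the $\bar k$ component of $V$ is $\varphi$. Every $X_f$ has $\theta=0$, so the first equation of (2.8) fixes $\psi=\mathcal D\varphi/\mu$. The second then gives

$$\delta E=J\,L\varphi,\qquad L=\mathcal D^\dagger\mu^{-1}\mathcal D-\bar\mu . \tag{3.5}$$

On $\mathcal C$ this operator has the quadratic form

$$Q(\varphi)=\int_\Sigma\Big[\frac{(\mathcal D\varphi)^2}{\mu}-\bar\mu\,\varphi^2\Big]. \tag{3.6}$$

Because $\mu>0$, fact (F) applies to $L$. We call the bench **nondegenerate** if $L$ has no kernel in $\mathcal C$.

### 3.2 Extremal surfaces with a well-defined flat-space limit

Let $\Sigma_0$ be a smooth regular bench in the flat-limit metric $g_0$, described by $f_0$.

Suppose first that it is nondegenerate. Then $L:\mathcal C\to C^{0,\alpha}$ is invertible. The implicit function theorem gives a locally unique solution $f_\varepsilon$ of (3.4), smooth in $\varepsilon$. The conditions $J\ne0$ and $\mu>0$ are open, so the new bench is regular. The same argument in higher Hölder spaces gives convergence with all derivatives, and Schauder estimates show that each $f_\varepsilon$ is smooth. Since $W_0$ is stationary at $f_0$ and $f_\varepsilon-f_0\in\mathcal C$,

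$$\mathrm{Area}(\Sigma_\varepsilon)=\mathrm{Area}(\Sigma_0)+\varepsilon\int_A\partial_\varepsilon\Phi_\varepsilon(j^2f_0)\big|_{\varepsilon=0}\,d^mx+O(\varepsilon^2). \tag{3.7}$$

Now let the kernel have a basis $\eta_1,\dots,\eta_n$. Choose any neighbourhood $U$ of a point of $\partial A$. For $\eta\in\ker L$ put $\psi=\mathcal D\eta/\mu$, so that

$$\mathcal D\eta=\mu\psi,\qquad \mathcal D^\dagger\psi=\bar\mu\eta . \tag{3.8}$$

For any smooth $\chi$, integration by parts gives

$$\int_\Sigma\eta\,L\chi=\int_\Sigma\big(\psi\,\mathcal D\chi-\bar\mu\eta\chi\big)=\oint_{\partial\Sigma}\big[\psi\,\partial_\nu\chi-\chi\,\partial_\nu\psi+2(a\cdot\nu)\psi\chi\big]. \tag{3.9}$$

Suppose this vanishes for all $\chi$ supported in $U$. Then $\psi=\partial_\nu\psi=0$ on $U\cap\partial A$. The pair $(\eta,\psi)$ solves (3.8) with zero Cauchy data there, so $\eta=0$ by (U). We can therefore choose $\chi_1,\dots,\chi_n$ supported in $U$ with $\int\eta_aL\chi_b=\delta_{ab}$.

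By (F), the map $(\varphi,\beta)\mapsto L(\varphi+\sum_a\beta_a\chi_a)$ is then an isomorphism from $(\mathcal C\cap(\ker L)^\perp)\times\mathbb R^n$ onto $C^{0,\alpha}$. The implicit function theorem solves

$$E_\varepsilon\Big(f_0+\varphi+\sum_a\beta_a\chi_a\Big)=0 \tag{3.10}$$

with $\varphi$ and $\beta$ smooth in $\varepsilon$ and zero at $\varepsilon=0$. The solution is a regular bench for the cut $F+\sum_a\beta_a\chi_a$. We have proved the following.

> **Result 1.** In any family (2.1) with $D\ge4$, every smooth regular bench $\Sigma_0$ of $g_0$ is the limit of regular benches $\Sigma_\varepsilon$ of $g_\varepsilon$ over the same $A$. The surfaces, their derivatives and their areas converge with error $O(\ell^{-2})$.
>
> If $\Sigma_0$ is nondegenerate, the cut is independent of $\ell$, the family is locally unique, and (3.7) holds. Otherwise it suffices to change the cut by $O(\ell^{-2})$, in $\dim\ker L$ parameters, near one chosen point of $\partial A$.

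Degeneracy is exceptional, as an argument in the style of the Morse index theorem [20] shows. Consider subregions of $A$ placed on the cut $f_0$. Their benches are pieces of $\Sigma_0$. Let $i(B)$ and $n(B)$ count the negative and zero eigenvalues of $L$ on a subregion $B$. If $B\subset B'$ and $B'\setminus B$ has nonempty interior, then

$$i(B')\ge i(B)+n(B). \tag{3.11}$$

To see this, extend the nonpositive eigenfunctions of $B$ by zero. If (3.11) failed, a nonzero combination $\varphi$ of them would be orthogonal to all negative eigenfunctions of $B'$. It would have $Q(\varphi)\le0$, and so would lie in the kernel on $B'$. But it vanishes on an open set, which contradicts (U) applied to (3.8). Hence any strictly nested family of subregions has at most $i(A)+n(A)$ degenerate members.

### 3.3 Small regions in general spacetimes

Result 1 starts from a flat bench. We now construct benches directly.

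Fix a cut $F$ and a point $x_0$. Suppose that in $g_0$ the ray $(x_0,F,dF)$ contains a point where the congruence of $F$ has $J\ne0$, $\theta=0$ and $\mu>0$. Such points are easy to find. Between two consecutive focal points of the congruence, $J$ has a maximum, and there $\theta=0$. Under the null energy condition $\theta$ is nonincreasing, so this zero is unique and has $\mu>0$, unless $K_{ij}$ and $R(k,k)$ both vanish at it.

Write $\Phi^{ij}$, $\Phi^i$ and $\Phi_u$ for the derivatives of $\Phi$ with respect to $f_{ij}$, $f_i$ and $f$. Appendix B shows that, at every jet where $\Phi$ is defined,

$$\frac{\partial^2\Phi}{\partial f_{ij}\,\partial f_{kl}}\,\zeta_i\zeta_j\zeta_k\zeta_l=\frac J\mu\,\big(h^{ij}\zeta_i\zeta_j\big)^2 . \tag{3.12}$$

Let $\Omega\subset\mathbb R^m$ be any compact connected smooth region, and put $A_\delta=x_0+\delta\,\Omega$ in a coordinate chart. We look for a solution

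$$f(x)=F(x)+\delta^2v(y),\qquad x=x_0+\delta y,\qquad v\in\mathcal C(\Omega).$$

The jet of $f$ is that of $F$ at $x_0+\delta y$, shifted by $(\delta^2v,\,\delta\,\partial v,\,\partial^2v)$. With $D_i$ the total derivative in $y^i$,

$$G(\delta,\varepsilon,v)\equiv\delta^2E_\varepsilon(f)=D_iD_j\Phi^{ij}-\delta\,D_i\Phi^i+\delta^2\Phi_u . \tag{3.13}$$

The right side is smooth through $\delta=0$, and $G(0,\varepsilon,0)=0$. By (3.12), its derivative in $v$ at the origin is

$$\frac J\mu\,\big(h^{ij}\partial_i\partial_j\big)^2,$$

with constant coefficients. This operator is injective on $\mathcal C(\Omega)$, because its quadratic form vanishes only on harmonic functions, and these are zero by the boundary condition. So it is invertible by (F).

The implicit function theorem now gives a locally unique $v(\delta,\varepsilon)$, smooth in both parameters. The derivative $\partial_vG$ stays invertible, so these benches are nondegenerate.

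To estimate the area, note that $G(\delta,\varepsilon,0)=\delta^2E_\varepsilon(F)=O(\delta^2)$. Hence $v=O(\delta^2)$ and $f-F=O(\delta^4)$. Along the segment from $F$ to $f$ we have $E_\varepsilon=\delta^{-2}G=O(1)$. Integrating the first variation along this segment gives $W_\varepsilon[f]-W_\varepsilon[F]=O(\delta^{m+4})$.

> **Result 2.** Under the stated assumption on one ray, for every shape $\Omega$ there are $\delta_0,\varepsilon_0>0$ with the following property. For $0<\delta<\delta_0$ and $0\le\varepsilon<\varepsilon_0$, the region $A_\delta$ on the cut $F$ has a regular nondegenerate bench, smooth in $\varepsilon$. Uniformly in $\varepsilon$,
>
> $$\mathrm{Area}=\int_{A_\delta}\Phi_\varepsilon(j^2F)\,d^mx+O(\delta^{m+4}). \tag{3.14}$$

As an example, take the metric (2.2) and a critical point $x_0$ of $F$ with Hessian eigenvalues $\kappa_i$. The central ray is radial. Conservation of transverse momentum places its neighbours at $x-p/r+O(p^2)$, so

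$$J=\sqrt\gamma\,\prod_i|r-\kappa_i|,\qquad \mu=\sum_i(r-\kappa_i)^{-2}>0 .$$

Each positive root of $\sum_i(r-\kappa_i)^{-1}=0$ therefore gives a family of benches. Shifting all $\kappa_i$ together moves the root to any radius, including radii behind the past horizon of Schwarzschild-AdS.

Some condition on the cut is necessary. For constant $F$ in Minkowski space, all ropes pass through one point, which we take as the origin. A bench would have $X\parallel k$ on its boundary. Since $\Delta_\Sigma(X\cdot X)=2m$, this would give $m\,\mathrm{Area}=\oint\nu\cdot X=0$, which is impossible.

### 3.4 Exact area in pure AdS

For $M=0$ in (2.2) the density $\Phi_\varepsilon$ can be found in closed form. Represent AdS as $X\cdot X=-\ell^2$ in $\mathbb R^{D-1,2}$, and put $t=u/\ell$. The boundary is the null vector

$$\Pi=\big(1,\tfrac12(x^2-t^2),x^i,t\big)\quad(c=0),\qquad \Pi=(\cos t,\,\mathbf n,\,\sin t)\quad(c=1),$$

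where $\mathbf n$ is the unit vector on the sphere. The ambient metrics are $-2dX^+dX^-+dX^idX^i-dT^2$ and $-(dX^0)^2+d\mathbf X^2-dT^2$, respectively. In both cases $d\Pi^2=-dt^2+\gamma$.

Let $w=\sqrt{1-\varepsilon|\nabla f|^2}$. The cut $f$ has future unit normal $(\partial_t+\nabla f/\ell)/w$ in the boundary. Let $N$ be its image under $d\Pi$. The rays orthogonal to the cut are

$$X=-\ell N+s\,\Pi . \tag{3.15}$$

This $s$ differs from the earlier one by an affine change on each ray, which does not affect critical values of $J$.

The derivative $\partial_iN$ is orthogonal to $N$ and $\Pi$. Hence $\partial_iX=(s-\mathcal K)_i{}^j\,\partial_j\Pi$ modulo $\Pi$, where $\mathcal K$ is $\ell$ times the shape operator of the cut. This gives

$$J=w\sqrt\gamma\,\big|\det(s-\mathcal K)\big|,\qquad \mathcal K=w^{-1}\big(\gamma-\varepsilon\,df\otimes df\big)^{-1}\nabla^2f . \tag{3.16}$$

So $\Phi_\varepsilon$ is $w\sqrt\gamma$ times the modulus of a nonzero critical value of the characteristic polynomial of $\mathcal K$, in agreement with the description of marginal surfaces in Ref. [15]. There is one branch between each pair of consecutive distinct eigenvalues, generically $D-3$ in all, and each has $\mu>0$. For $D=5$, with $\mathring{\mathcal K}$ the trace-free part, the two branches are

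$$\Phi_\varepsilon=w\sqrt\gamma\,\Big(\frac{|\mathring{\mathcal K}|^3}{3\sqrt6}\pm\det\mathring{\mathcal K}\Big). \tag{3.17}$$

To display the flat-space limit, use all ambient coordinates except $T$. The metric becomes $\eta-\varepsilon(X\cdot dX)^2/(1+\varepsilon X\cdot X)$, with products taken in the Minkowski metric $\eta$. The rays (3.15) become

$$\begin{aligned}c=0:&\quad X=\Big(s,\ \frac{f-x\cdot\nabla f}{w}+\frac s2\,(x^2-\varepsilon f^2),\ s\,x-\frac{\nabla f}{w}\Big),\\ c=1:&\quad X=\Big(\frac{\ell}{w}\sin\frac f\ell+s\cos\frac f\ell,\ s\,\mathbf n-\frac{\nabla f}{w}\Big).\end{aligned} \tag{3.18}$$

These are analytic in $\varepsilon$ for every real $s$. Our arguments used only the smoothness of the rays and of the metric near the bench. They therefore apply in these coordinates, even where the Bondi radius vanishes.

Now take $D=4$. Then $s_*=\tfrac12\mathrm{tr}\,\mathcal K$, and

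$$W_\varepsilon[f]=\frac12\int_A|\mathring{\mathcal K}|^2\,w\sqrt\gamma\,d^2x=\ell^2\,\mathcal W[f/\ell]. \tag{3.19}$$

Here $\mathcal W[t]$ is the Willmore energy of the spacelike graph $t$ in the metric $-dt^2+\gamma$, and $X_f$ is its conformal Gauss map [14]. This functional remains smooth at umbilic points, where $\mathring{\mathcal K}=0$.

Its Euler-Lagrange operator $\mathcal E:C^{4,\alpha}\to C^{0,\alpha}$ is odd and real analytic near $t=0$. The linearization at $0$ is $\frac12\Delta(\Delta+2c)$, and for $\varphi\in\mathcal C$,

$$\frac12\int_A\varphi\,\Delta(\Delta+2c)\varphi=\int_A\big|\mathring\nabla^2\varphi\big|^2 . \tag{3.20}$$

A function with vanishing trace-free Hessian is a combination of $1,x^i,x^2$ on the plane, or of $1,\mathbf n$ on the sphere. Unless it is constant, it has at most two critical points. So the kernel in $\mathcal C$ is trivial for every $A$, and the linearization is invertible by (F).

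Apply the analytic implicit function theorem to $\mathcal E(F/\ell+\varphi)=0$, with $F/\ell$ as the parameter. It gives a locally unique solution $t=\mathcal T(F/\ell)$, where $\mathcal T$ is analytic and, by uniqueness, odd. Thus $f_\varepsilon=\ell\,\mathcal T(F/\ell)$ is analytic in $\varepsilon$. Its limit $f_0$ solves Blaschke's equation

$$\Delta(\Delta+2c)f_0=0,\qquad f_0-F\in\mathcal C . \tag{3.21}$$

The metric induced by $X_{f_\varepsilon}$ is $\frac12|\mathring{\mathcal K}|^2$ times the metric of the cut. Away from umbilic points the identity $E_\varepsilon=J\bar\theta$ applies, so the surface is extremal there. The boundary conditions put its edge on the ropes, with $k$ normal. Expanding (3.19) and using stationarity gives

$$\begin{aligned}\mathrm{Area}={}&\frac12\int_A|\mathring\nabla^2f_0|^2+\frac1{\ell^2}\int_A\Big[\frac18|\nabla f_0|^2(\Delta f_0)^2+\frac12\,\Delta f_0\,\nabla^if_0\nabla^jf_0\,\nabla_i\nabla_jf_0\\&\qquad\qquad\qquad\qquad-\frac32|\nabla f_0|^2\det\nabla^2f_0\Big]+O(\ell^{-4}).\end{aligned} \tag{3.22}$$

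> **Result 3.** For every region $A$ in Poincaré or global AdS$_4$ there are $C_1,C_2>0$ with the following property, in $C^{4,\alpha}$ norms. For every smooth cut $F$ and every $\ell>C_1\|F\|$, the functional (3.19) has exactly one critical point with $f-F\in\mathcal C$ and $\|f-F\|\le C_2\ell$.
>
> The corresponding surface hangs orthogonally from the ropes. It is immersed and extremal except at the umbilic points of $f$, where its metric vanishes. The surface and its area are convergent power series in $1/\ell^2$, and the area begins with (3.22).

For example, take a disc of radius $R$ centred at the origin of the plane, on the cut $F=\frac\kappa2(x_1^2-x_2^2)$. Then $f_0=F$, and

$$\mathrm{Area}=\pi\kappa^2R^2\Big(1+\frac{3\kappa^2R^2}{4\ell^2}+O(\ell^{-4})\Big). \tag{3.23}$$

### 3.5 Benches on horizons

The three-dimensional bench of Ref. [7] lies on a Killing horizon. In higher dimensions this property guarantees a flat-space limit with a fixed cut, whatever the size of the region.

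Suppose that a regular bench lies in a null hypersurface with vanishing expansion. The generator of the hypersurface is a null normal of the bench. It cannot be $k$, because $\mu>0$, so it is $\bar k$. The Raychaudhuri equation then gives $\bar\mu=0$. By (3.6), a zero mode obeys $\mathcal D\varphi=0$ with zero Cauchy data, and it vanishes by (U). *Every regular bench on a Killing horizon is therefore nondegenerate.*

This gives explicit benches in every dimension. In Minkowski space with $c=0$, take $F=\frac12\sum_i\kappa_ix_i^2$ with the $\kappa_i$ not all equal. Let $s_*$ be a root of $\sum_i(s-\kappa_i)^{-1}=0$. By (3.18), the surface $X_F$ lies in the null plane $X^+=s_*$, so $\bar\theta=0$. It is thus a regular nondegenerate bench for *every* region $A$, with

$$\mathrm{Area}=\mathrm{Vol}(A)\prod_i|s_*-\kappa_i| . \tag{3.24}$$

By Result 1, it is the limit of AdS$_D$ benches with the same region and the same cut.

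### 3.6 Recipe for the flat-space limit

The construction can be summarized as follows.

- Write the asymptotically AdS metric in the gauge (2.1), and encode the ropes in the value and slope of $F$ on $\partial A$.
- For a trial cut $f$, compute the area density $J$ of the orthogonal light rays. In pure AdS this is (3.16).
- Maximize $J$ along each ray between two focal points to obtain $\Phi_\varepsilon$.
- Extremize $\int_A\Phi_\varepsilon$ with the value and slope of $f$ fixed on $\partial A$. The critical value is the area of the bench.
- Take $\varepsilon\to0$. For a nondegenerate flat bench, the first correction follows from (3.7) using the flat solution alone.

## 4 Conclusion

We extended the flat-space limit of extremal curves to extremal surfaces in all dimensions $D\ge4$. The construction needs no modular flow, Rindler transformation or Killing vector. The term $\mu$ in the Raychaudhuri equation plays the central role: its positivity makes the swing problem elliptic, and ellipticity controls the limit $\ell\to\infty$.

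The results have three limitations. First, we assumed a smooth conformal boundary, which excludes some radiating spacetimes, notably in odd dimensions. Second, our general statements concern regular benches. Outside pure AdS$_4$ and its flat limit we have not proved existence for arbitrary large regions, and we have not determined which extremum has the least area. Third, the identification of this area with a BMSFT entropy in $D\ge4$ remains the proposal of Ref. [5]. Formulas (3.14) and (3.22) give definite quantities with which a field theory calculation can be compared.

## Appendix A: The vector $\lambda$ exists only in three dimensions

Killing vectors of AdS$_D$ are antisymmetric linear maps of $\mathbb R^{D-1,2}$. The modular flow of a ball is $\xi=2\pi\mathsf AX$, where $\mathsf A$ is the unit boost in the Lorentzian plane spanned by the two tips of its causal diamond. Thus $\mathsf A^2$ is the projector onto that plane.

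Write $\lambda=2\pi\mathsf BX$. The norm condition in (1.1) reads $X\cdot(\mathsf A^2+\mathsf B^2-1)X=0$ on the hyperboloid. By homogeneity it holds on an open cone, so

$$\mathsf B^2=1-\mathsf A^2 .$$

Since $\mathsf B$ commutes with $\mathsf B^2$, it preserves the orthogonal complement $\mathbb R^{D-2,1}$ of the plane and squares to the identity there. Its two eigenspaces span this complement, and antisymmetry makes each of them totally null. A totally null subspace of $\mathbb R^{D-2,1}$ has dimension at most one. Hence $D-1\le2$, and (1.1) has no solution for $D\ge4$.

For $D=3$ the complement is spanned by the endpoints $\Pi_1,\Pi_2$ of the interval, and $\lambda$ vanishes on

$$X\cdot\Pi_1=X\cdot\Pi_2=0 .$$

A geodesic that leaves the rope $-\ell N_a+s\Pi_a$ orthogonally has both its position and its velocity orthogonal to $\Pi_a$. It therefore stays in $X\cdot\Pi_a=0$. So the bench of Section 2.2 lies on the zeros of $\lambda$, as in Ref. [7], whose ropes are those with $p=0$. In this case the two ropes belong to different null normals of the bench, which is why three dimensions are treated separately.

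## Appendix B: The principal symbol

We prove (3.12). Replace $f_{ij}$ by $f_{ij}+\tau\zeta_i\zeta_j$. By (3.1), $Z_i$ changes to $Z_i+\tau\zeta_iP$, where $P=\zeta_j\,\partial Y/\partial p_j$.

Equation (2.4) gives $P\cdot k=0$. Where $J\ne0$ we can therefore write $P=y^iZ_i$ modulo $k$. The determinant of a rank-one perturbation is linear, so for small $\tau$,

$$J(\tau,s)=J(0,s)\,\big(1+\tau\,\zeta_iy^i(s)\big). \tag{B.1}$$

Let a prime denote the covariant derivative along $k$. The exterior derivative of (2.4) gives, for two variations $V_1$ and $V_2$ of the ray labels,

$$V_1'\cdot V_2-V_1\cdot V_2'=(dp_i\wedge dx^i)(V_1,V_2). \tag{B.2}$$

The right side vanishes for the pair $(Z_i,Z_j)$, because $f_{ij}$ is symmetric. It equals $\zeta_i$ for the pair $(P,Z_i)$. Substituting $P=y^jZ_j$ modulo $k$, and using $k\cdot Z_i=k\cdot Z_i'=0$, we find $h_{ij}\,\partial_sy^j=\zeta_i$. Hence $\partial_s(\zeta_iy^i)=h^{ij}\zeta_i\zeta_j$.

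At $\tau=0$ and $s=s_*$, Eqs. (B.1) and (3.2) now give

$$J_{\tau\tau}=0,\qquad J_{\tau s}=J\,h^{ij}\zeta_i\zeta_j,\qquad J_{ss}=-\mu J .$$

The critical value $\Phi$ of $J$ in $s$ satisfies $\Phi_{\tau\tau}=J_{\tau\tau}-J_{\tau s}^2/J_{ss}$, which is (3.12).

## References

[1] A. Bagchi, Phys. Rev. Lett. 105 (2010) 171601, arXiv:1006.3354.

[2] A. Bagchi and R. Fareghbal, JHEP 10 (2012) 092, arXiv:1203.5795.

[3] A. Bagchi, R. Basu, D. Grumiller and M. Riegler, Phys. Rev. Lett. 114 (2015) 111602, arXiv:1410.4089.

[4] H. Jiang, W. Song and Q. Wen, "Entanglement entropy in flat holography," JHEP 07 (2017) 142, arXiv:1706.07552.

[5] L. Apolo, H. Jiang, W. Song and Y. Zhong, "Swing surfaces and holographic entanglement beyond AdS/CFT," JHEP 12 (2020) 064, arXiv:2006.10740.

[6] S. Ryu and T. Takayanagi, Phys. Rev. Lett. 96 (2006) 181602, hep-th/0603001.

[7] R. Fareghbal, M. Hakami Shalamzari and P. Karimi, "Flat-space limit of extremal curves," arXiv:2006.16122.

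[8] Q. Wen, M. Xu and H. Zhong, "Timelike and gravitational anomalous entanglement from the inner horizon," arXiv:2412.21058.

[9] J. Caminiti and S. Pasterski, "Swing surfaces in AdS/CFT," arXiv:2611.15854.

[10] J. Simón and B. Yu, "Flipped modular flow and AdS$_3$ swing surfaces," arXiv:2612.33142.

[11] W. Blaschke, "Laguerre-Geometrie III," Abh. Math. Sem. Hamburg 4 (1926) 1.

[12] B. Palmer, "Area minimization among marginally trapped surfaces in Lorentz-Minkowski space," arXiv:0904.4332.

[13] L. J. Alías and B. Palmer, "Deformations of stationary surfaces," Class. Quantum Grav. 14 (1997) 2107.

[14] L. J. Alías and B. Palmer, "Conformal geometry of surfaces in Lorentzian space forms," Geom. Dedicata 60 (1996) 301.

[15] H. Anciaux and Y. Godoy, "Marginally trapped submanifolds in Lorentzian space forms and in the Lorentzian product of a space form by the real line," arXiv:1209.5118.

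[16] L. Andersson, M. Mars and W. Simon, "Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes," arXiv:0704.2889.

[17] N. Engelhardt and S. Fischetti, "Surface theory: the classical, the quantum, and the holographic," arXiv:1904.08423.

[18] S. Agmon, A. Douglis and L. Nirenberg, Comm. Pure Appl. Math. 12 (1959) 623.

[19] N. Aronszajn, J. Math. Pures Appl. 36 (1957) 235.

[20] S. Smale, "On the Morse index theorem," J. Math. Mech. 14 (1965) 1049.
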